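\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\SAut}{SAut}

\begin{document}
\title{Covering Du Val del Pezzo surfaces by polar cylinders}
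\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a singular Du Val del Pezzo surface of any degree with an anticanonical polar cylinder, and let $H$ be any ample $\bQ$-divisor. If $S$ has a point of type $D$ or $E$, the $H$-polar cylinders cover exactly the smooth points outside an explicit union of lines. Otherwise they cover the smooth locus in degree $\ge2$, and all but finitely many points in degree $1$, where a smooth point can really be missed. We deduce which affine cones over $S$ are generically flexible and, in degree $\ge 2$, which are flexible.
\end{abstract}
\maketitle

The ground field $\bk$ is algebraically closed of characteristic zero.

\section{Introduction}\label{1}
Let $H$ be an ample $\bQ$-divisor on a normal projective variety $S$. An open subset of $S$ is {\it $H$-polar} if its complement is the support of an effective $\bQ$-divisor $D\sim_\bQ H$. It is a {\it cylinder} if it is the product of $\bA^1$ and an affine variety. These notions govern additive group actions on cones:
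\begin{thm}[{\cite[Theorem 2.1]{KPZ14}}]\label{KPZ}
Let $H$ be an ample Cartier divisor. The affine cone $\hat S_H:=\Spec\bigoplus_{m\ge0}H^0(S,mH)$ has a non-trivial $\bG_a$-action if and only if $S$ has an $H$-polar cylinder.
\end{thm}
For Du Val del Pezzo surfaces the following existence results are known.
\begin{thm}[{\cite[Theorem 1.5]{CPW16}}]\label{CPW}
A singular Du Val del Pezzo surface $S$ of degree $d$ has a $(-K_S)$-polar cylinder exactly in the following cases: $d\ge3$; $d=2$ and some singular point is not of type $A_1$; $d=1$ and some singular point is not of type $A_1$, $A_2$, $A_3$ or $D_4$.
\end{thm}
\begin{thm}[\cite{Saw23} for $d\ge3$, \cite{Saw24} for $d=2$, \cite{BV25} for $d=1$]\label{known}
In these cases $S$ has an $H$-polar cylinder for every ample $\bQ$-divisor $H$.
\end{thm}
This settles a conjecture of Cheltsov, Park and Won \cite[Conjecture 1.2.5]{CPW17} for such surfaces. We ask which points lie in such a cylinder. That is, we study the open set
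\[
\Cyl(S,H):=\text{the union of all $H$-polar cylinders of $S$}\ \subseteq S_\reg .
\]
The corresponding question for the cone concerns the orbits of the group $\SAut(\hat S_H)$ generated by all $\bG_a$-actions. The cone is {\it generically flexible} if there is an open orbit, and {\it flexible} if its smooth locus is an orbit. The action on an open orbit is infinitely transitive \cite[\S2]{AFKKZ13}. Cones over smooth del Pezzo surfaces of degree $4$ and $5$ are flexible \cite{Per13,PW16}. Cones over smooth cubics are generically flexible unless $H$ is proportional to $-K_S$ \cite{Per21}. For the blow-up of $\bP(1,1,2)$ at general points, Kim, Lee and Sawahara \cite{KLS26} prove flexibility in degree $\ge5$ and generic flexibility in degrees $4$ and $3$; see also \cite{Won22}.

Let $S$ be as in Theorem \ref{known}. It has at most one point $o$ of type $D$ or $E$, and this is not of type $D_4$ if $d=1$, because the orthogonal complement of $D_4$ in $E_8$ is $D_4$. If $o$ exists, let $\nu(\Gamma)$ be the coefficient of the branching exceptional curve over $o$ in the pull-back of a divisor $\Gamma$ to the minimal resolution, and put
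\[
\Lambda_H:=\text{the union of the lines $\Gamma\ni o$ for which $(H\cdot\Gamma)/\nu(\Gamma)$ is minimal.}
\]
Our main results are the following.
\begin{thm}\label{main}
Let $S$ be a singular Du Val del Pezzo surface of degree $d\ge1$ with a $(-K_S)$-polar cylinder, and let $H$ be an ample $\bQ$-divisor.
\begin{enumerate}
\item If $S$ has a point of type $D$ or $E$, then $\Lambda_H\ne\emptyset$ and $\Cyl(S,H)=S_\reg\setminus\Lambda_H$.
\item If all singular points are of type $A$ and $d\ge2$, then $\Cyl(S,H)=S_\reg$.
\item If all singular points are of type $A$ and $d=1$, then $S_\reg\setminus\Cyl(S,H)$ is finite. It can be non-empty. On the surface
\[
z^2+y^3=t(yz-x^5)\quad\text{in }\bP(1,1,2,3),
\]
whose only singular point is of type $A_4$, the smooth point $(x:t:y:z)=(1:0:0:0)$ lies in no $(-K_S)$-polar cylinder.
\end{enumerate}
\end{thm}
\begin{thm}\label{cone}
Let $S$ be as in Theorem \ref{main} and let $H$ be an ample Cartier divisor.
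\begin{enumerate}
\item If all singular points are of type $A$, then $\SAut(\hat S_H)$ has an open orbit whose complement has codimension $\ge 2$. If moreover $d\ge2$, then $\hat S_H$ is flexible.
\item If $S$ has a point of type $D$ or $E$, then the cone over $\Lambda_H$ is $\SAut(\hat S_H)$-invariant, so $\hat S_H$ is not flexible. It is generically flexible if and only if no $\bQ$-divisor supported on $\Lambda_H$ is $\bQ$-linearly equivalent to $H$. The open orbit is then the preimage of $S_\reg\setminus\Lambda_H$.
\end{enumerate}
\end{thm}
Together with Theorems \ref{KPZ} and \ref{CPW} this gives:
\begin{cor}
All affine cones over a singular Du Val del Pezzo surface of degree $d\ge2$ are flexible if and only if its singular points are all of type $A$ and, when $d=2$, not all of type $A_1$.
\end{cor}
\begin{eg}
Let $S$ be a cubic surface with a $D_4$ point and let $L_1,L_2,L_3$ be the lines through it. Every ample class is $H=\sum a_iL_i$ with $a_i>0$, and $\Lambda_H$ consists of the $L_i$ with $a_i$ maximal. So $\hat S_H$ is generically flexible exactly when $H$ is not proportional to $-K_S=L_1+L_2+L_3$.
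\end{eg}
\begin{rem}
We do not use Theorem \ref{known}. In case (3) of Theorem \ref{main} we do not determine the finite set in general, nor whether the rays over it lie in the open orbit.
\end{rem}
Section \ref{2} collects preliminary facts. Section \ref{3} studies the affine surfaces that serve as charts. In Section \ref{4} we construct $H$-polar charts by subtracting one exceptional curve from $H$ and running a minimal model program. Theorems \ref{main} and \ref{cone} are proved in Sections \ref{5} and \ref{6}.

\begin{conventions}
We write $\wS$ for the minimal resolution of $S$. A {\it line} is a $(-1)$-curve of $\wS$, or its image. A curve and its strict transforms usually have the same name. {\it Chains} and {\it cycles} are simple normal crossing divisors with rational components. A {\it tail} is a chain with self-intersections $(-1,-2,\dots,-2)$, possibly a single $(-1)$-curve.
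\end{conventions}

\section{Preliminaries}\label{2}
A {\it Looijenga pair} $(Z,\Delta)$ is a smooth projective rational surface with a cycle $\Delta\in|-K_Z|$. A {\it toric blow-up} is a sequence of blow-ups of nodes of the cycle. Any curve not in $\Delta$ avoids the nodes after a toric blow-up. A negative curve not in $\Delta$ is a $(-1)$-curve meeting $\Delta$ once or a $(-2)$-curve disjoint from $\Delta$. On a weak del Pezzo surface, too, all negative curves are $(-1)$- or $(-2)$-curves. A connected negative definite configuration of such curves which contains a $(-1)$-curve is a tail. Contracting a tail with no component in $\Delta$ gives again a Looijenga pair.

\begin{lem}\label{close}
Let $B$ be a chain on a weak del Pezzo surface $Z$ with $(K_Z+B)^2\ge0$. Assume that $B\cdot\Gamma\le-K_Z\cdot\Gamma$ for all negative curves $\Gamma\not\subset B$. Then a general $C\in|-K_Z-B|$ is a nef smooth rational curve, and $B+C$ is a cycle.
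\end{lem}
\begin{proof}
The class $C=-K_Z-B$ satisfies $-K_Z\cdot C=C^2+2\ge2$, so it is effective by Riemann--Roch. It is non-negative on all negative curves, hence nef. A nef class of anticanonical degree $\ge2$ is base point free \cite[Theorem III.1]{Har97}. Now apply Bertini's theorem and adjunction.
\end{proof}

\begin{lem}\label{lines}
Let $\Theta\subset\wS$ be the fundamental cycle of a singular point of a Du Val del Pezzo surface of degree $d$. Then $-K_{\wS}-\Theta$ is effective, and $\Theta\cdot\Gamma\le1$ for every line $\Gamma$. There is exactly one exception when $d=1$, namely a line $C_0\sim-K_{\wS}-\Theta$.
\end{lem}
\begin{proof}
Effectivity follows from Riemann--Roch. The classes $\Gamma+K_{\wS}/d$ and $\Theta$ lie in the negative definite space $K_{\wS}^\perp$ and have squares $-1-1/d$ and $-2$. So $\Theta\cdot\Gamma\ge2$ forces $d=1$ and $\Gamma\sim-K_{\wS}-\Theta$. For $d=1$ this effective class has square $-1$ and is non-negative on $(-2)$-curves, so it is negative on some line.
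\end{proof}

A cylinder $U$ in a rational surface has $\Cl(U)=0$, and its boundary in any simple normal crossing completion is a tree of rational curves. This leads to our basic obstruction.

\begin{lem}\label{two}
Let $U=S\setminus\Supp D$ be a polar cylinder in a Du Val del Pezzo surface. Let $X\to S$ be a birational morphism from a $\bQ$-factorial projective surface, contracting only a smooth curve $E$ to a point of $\Supp D$. Suppose that the strict transform $D_X$ is nef and big. Then $D_X$ meets $E$ in a single point, and $X$ has at most one singular point on $E\setminus\Supp D_X$.
\end{lem}
\begin{proof}
Since $D_X$ is connected, two intersection points would give a loop in the boundary of $U$. Since $D_X$ is big, the general fiber of $U$ has its point at infinity on $D_X$. Hence the projection of $U$ extends to a morphism on $X\setminus\Supp D_X$ which is constant on $E$. Complete it to a $\bP^1$-fibration on a resolution of $X$ which is minimal outside $\Supp D_X$. Let $\Sigma$ be the section at infinity and $F$ the fiber containing $E$.

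At most one component $\Gamma$ of $F$ meets $U$. It has multiplicity one and only one point outside $U$. So each singular point on $E\setminus\Supp D_X$ gives a connected component of $F_{\rm red}-E$ which misses $\Sigma$ and consists of the exceptional curves over that point and possibly $\Gamma$. It can contract to a smooth point only if it contains $\Gamma$.

Suppose that there are two such connected components. Contract $F$ onto its component meeting $\Sigma$. If $E$ gets contracted, then at that moment it has at most two neighbors, one of them towards $\Sigma$. Thus in any case one of the two contracts to a smooth point of $E$, and so contains $\Gamma$. The multiplicity of $E$ in $F$ is then at most that of $\Gamma$, hence one. So $F$ can be contracted onto $E$, and the other connected component contracts to a smooth point too. This is a contradiction.
\end{proof}

\section{Observations on some affine surfaces}\label{3}
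For an affine surface $V$, let $W(V)$ be the union of its {\it principal} cylinders, those of the form $V_h=\{h\ne0\}$. This set is invariant under automorphisms. If $V=S\setminus\Supp D$ is $H$-polar, then so is $V_h$: use $D+\epsilon\,\mathrm{div}(h)$. Hence $W(V)\subseteq\Cyl(S,H)$.

\subsection{Standard surfaces}
The surfaces below are Gizatullin surfaces, and the word ``feather'' comes from their theory \cite{FKZ11}. The coordinate changes in Lemma \ref{reverse} are the mutations of \cite{GHK15}.

Let $\rho=(m,r)\in\bZ^2$ be primitive. In $\bk(x,y)$ put $w=y^mx^{-r}$, and choose a Laurent monomial $s$ such that $x/s^m$ and $y/s^r$ are powers of $w$. For $a\in\bk^*$ and $\mu\ge1$, the {\it feather} of type $(\rho,a,\mu)$ is the valuation given by the curve $\{s=0,\ w=a\}\simeq\bA^1_u$ on the surface
\begin{equation}\label{feather}
su=(w-a)^\mu,\qquad w\ne0 .
\end{equation}
A normal affine surface $V$ is {\it standard}, with coordinates $(x,y)$, if its prime divisors, as valuations, are those of $\Spec\bk[x^{\pm1},y]$ together with finitely many feathers. We require at least one feather, $m\ge1$ for each, and distinct pairs $(\rho,a)$.

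In this case $V_x=\Spec\bk[x^{\pm1},y]$ is a cylinder and all units of $V$ are constant. By Zariski's main theorem each surface \eqref{feather} is open in $V$, so the feathers are affine lines with union $\{x=0\}$. The vectors $\rho$ that occur are the {\it rays}, and the one of largest slope $r/m$ is the {\it top ray}. Each ray has a polynomial $P_\rho(w)=\prod(1-w/a)^\mu$.

Replacing $y$ by $yx^j$ adds $j$ to all slopes. The type of a feather is unchanged when $x$ and $y$ are multiplied by functions congruent to $1$ modulo $s$ near $(s,w)=(0,a)$. In particular, replacing $y$ by $y+g(x)$ with $g\in\bk[x]$ preserves the types of negative slope. On the ray $(1,0)$, replacing $y$ by $y+c$ changes $a$ into $a+c$.

\begin{lem}\label{reverse}
Let $V$ be standard with rays $\rho_i=(m_i,r_i)$, $1\le i\le k$, ordered by increasing slope. Put $(x_0,y_0)=(x,y)$ and
\[
w_i=y_{i-1}^{m_i}x_{i-1}^{-r_i},\quad x_i=x_{i-1}P_{\rho_i}(w_i)^{-m_i},\quad y_i=y_{i-1}P_{\rho_i}(w_i)^{-r_i},\quad v=1/x_k .
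\]
Then $V$ is standard in the {\rm reversed coordinates} $(v,y_k)$, with rays $(m_i,-r_i)$ and the same polynomials. On no curve of $V$ are both $x$ and $v$ constant. In particular $V\setminus W(V)\subseteq\{x=v=0\}$ is finite.
\end{lem}
\begin{proof}
Step $i$ fixes $w=w_i$ and replaces $s$ by $1/s^*$, where $ss^*=P_{\rho_i}(w)$. So the feathers on $\rho_i$ become curves of the new torus, and the curves $w=a$ of the old torus become feathers on $-\rho_i$. The other curves of the torus and the curve $y=0$ keep their roles. The remaining rays are $\rho_j$ for $j>i$ and $-\rho_j$ for $j<i$. On them $w_i$ has positive order, so their feathers keep their types. This proves the first claim. Reversing twice returns $(x,y)$.

Let $\Gamma$ be a feather on $\rho_i$. For $j\ge i$ let $\omega_j$ be the vector of orders of $(x_j,y_j)|_\Gamma$ at infinity. Then $\omega_i=\rho_i$. If $\omega_j\neq0$ lies in the cone spanned by $\rho_i,\dots,\rho_j$, then $w_{j+1}|_\Gamma$ has a pole at infinity. So $\omega_{j+1}$ is defined and equals $\omega_j$ plus a positive multiple of $\rho_{j+1}$. Hence $v|_\Gamma$ is non-constant. Symmetrically, $x$ is non-constant on the reversed feathers. Finally, if $\{x=c\}=\{v=c'\}$ with $cc'\ne0$, then $(x-c)/(v-c')$ is a unit, hence constant, which is impossible.
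\end{proof}

\begin{lem}\label{points}
Let $V$ be standard.
\begin{enumerate}
\item If the top ray $(m,r)$ has $r\equiv-1\pmod m$, then $W(V)$ contains all points of $V_\reg$ on the feathers of that ray.
\item Suppose that the only rays are $(m,r)$, with $r<0$, $r\equiv1\pmod m$ and polynomial $P$, and possibly $(1,0)$, with polynomial $Q$. If $r\le-2$, or $\deg P=1$, or $m=\deg Q=1$, then $W(V)=V_\reg$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), take a feather on the top ray. In the chart \eqref{feather} for $(x_{k-1},y_{k-1})$, the restriction of $v$ to it is a non-zero multiple of $u^m$. If $\mu\ge2$, this vanishes only at the singular point. If $\mu=1$, normalize $r=-1$. All slopes are then negative, so $y\mapsto y+c$ is an automorphism of $V$. It translates $u$ on the feather by a non-zero multiple of $c$. Since $W(V)$ meets the feather, it contains it.

In (2), the case $r=-1$, $m=\deg Q=1$ becomes the case $\deg P=1$ after reversing. So assume that $r\le-2$ or $\deg P=1$, and put $Q=1$ if $(1,0)$ is not a ray. By (1) we need only treat the feather $\Gamma$ over a root $a$ of $P$. We have $y_1=yP(w)^{-r}$ and $v=Q(y_1)P(w)^m/x$. Up to constants, these restrict on $\Gamma$ to $u^{-r}$ and $u^mQ(y_1)$. The point $u=0$ lies on a feather of the top ray $(m,-r)$ of the reversed coordinates, so (1) applies to it.

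It remains to treat a point of $\Gamma$ where $y_1=b$ is a root of $Q$. Use the coordinates $(x,y+c)$ with $c$ general. This shifts the roots of $Q$ by $c$ and replaces $w$ by $w(1+c/y)^m$. On $\Gamma$ it replaces $y_1$ by $y_1+\kappa c$, where $\kappa=0$ if $r\le-2$, and $\kappa=maP'(a)=-m$ if $r=-1$. As $b\ne0$ and $\kappa\ne1$, the new function $v$ does not vanish at our point.
\end{proof}

\subsection{Standard surfaces from Looijenga pairs}\label{3-2}
Let $(Z,\Delta)$ be a Looijenga pair and $B=B_1+\dots+B_k\subset\Delta$ a chain. Suppose that $\Delta-B$ is a single curve $C$, or a sum $E+C$ of two curves with $C$ meeting $B_k$. Suppose that $Z\setminus B$ is the minimal resolution of a normal affine surface $V$, and that no exceptional curve meets $\Delta$. Then $B$ supports a divisor of positive square.

Let $B_j+\dots+B_k$ be the shortest terminal segment which is not negative definite. If it is not semidefinite, then $B_j$ has positive square after the rest of the segment is contracted. In that case we lower this square to zero by a weighted blow-up of the node preceding $B_j$, and resolve minimally. In either case we obtain a semidefinite, non-definite chain in the cycle, with neighbors $C$ and a curve $\Sigma\ne E$. By Riemann--Roch it supports a fiber $F_\infty$ of a $\bP^1$-fibration. Since $-K_Z\cdot F_\infty=2$, both $C$ and $\Sigma$ are sections. Let $R=R_1+R_2+\cdots$ be the rest of the cycle, numbered starting next to $C$; if it is empty, blow up $C\cap\Sigma$. We keep the names $Z$, $\Delta$ and $B$ after these blow-ups.

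\begin{lem}\label{model}
There are coordinates $(x,y)$ in which the prime divisors of $V$ are:
\begin{itemize}
\item those of $\Spec\bk[x^{\pm1},y]$;
\item the curve $E$, if present, which is the divisor $x=0$ of $\Spec\bk[x,y]$;
\item the $(-1)$-curves not in $\Delta$ which meet $R$. These are feathers, and none meets $E$.
\end{itemize}
The feathers meeting $R_i$ lie on a ray $\tau_i$ with positive first entry. The slopes decrease with $i$, and with $f_i=\deg P_{\tau_i}\ge0$ we have
\begin{equation}\label{rays}
\tau_0=(0,1),\qquad\tau_1=(1,0),\qquad\tau_{i-1}+\tau_{i+1}=-(R_i^2+f_i)\tau_i .
\end{equation}
\end{lem}
\begin{proof}
The chain $R$ lies in a fiber $F_0$. In any other reducible fiber different from $F_\infty$, the component meeting $C$ would be a $(-1)$-curve disjoint from $B$. This is impossible, since $V$ is affine and the curve is not contracted. For the same reason no $(-1)$-curve outside $\Delta$ meets $E$. So $Z\setminus(F_0\cup F_\infty\cup\Sigma)=\Spec\bk[x^{\pm1},y]$, with $\mathrm{div}(x)=F_0-F_\infty$ and $C=\{y=0\}$.

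The components of $F_0$ outside $R$ form tails. Contracting them gives a toric pair with torus coordinates $x,y$. A tail with $\mu$ components arises by blowing up a point of $R_i$ and its infinitely near points on $R_i$, $\mu$ times in all. Its $(-1)$-curve is therefore a feather. Finally, normalize $y$ by a power of $x$. Then \eqref{rays} is the usual relation in the fan.
\end{proof}

\subsection{Polar divisors on Looijenga pairs}
Let $(Z,B+\sigma)$ be a Looijenga pair, where $B\ne0$ and $\sigma$ is a chain with distinct ends $E$ and $C$. Consider the condition:
\begin{itemize}
\item[$(*)$] on every toric blow-up centered on $B$, and for every component $G$ of the preimage of $B$, the cycle with $G$ removed supports a divisor of positive square.
\end{itemize}
It depends only on the self-intersection numbers of the cycle, and it persists when they are increased.

\begin{lem}\label{star}
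Suppose that $B$ and $\sigma-E-C$ contract to points $q$ and $q'$ of orders $n\ge n'$, a smooth point having order $1$. If $E^2\ge0$ and $C^2>0$ after these contractions, then $(*)$ holds.
\end{lem}
\begin{proof}
Extract only $G$ from the contracted surface. Write the pull-backs of $E$ and $C$ as $E'+aG$ and $C'+bG$. Then $-abG^2=1/n$ and $E'\cdot C'=1/n'$. Hence
\[
(bE'+aC')^2=b^2E^2+a^2C^2+2ab(1/n'-1/n)>0.\qedhere
\]
\end{proof}

\begin{lem}\label{descent}
Assume $(*)$. Let $L$ be a nef and big divisor, positive on $E$ and $C$ and of degree zero on the rest of $\sigma$. Then there are $D\in|L|$ with $\Supp D\cap(B\cup\sigma)=B$, a Looijenga pair $(Z^\dagger,B^\dagger+\sigma)$, and an isomorphism $Z\setminus\Supp D\simeq Z^\dagger\setminus B^\dagger$ respecting $\sigma$.
\end{lem}
\begin{proof}
Put $\Delta=B+\sigma$. The bundle $L|_\Delta$ has a section with zero set $B$. It lifts to $Z$ because $H^1(K_Z+L)=0$. So there are divisors $D\in|L|$ with $\Supp D\cap\Delta=B$. For each of them, pass to a toric blow-up centered on $B$ on which the part $N$ of $D$ outside the cycle avoids the nodes. We keep the names $Z,\Delta,B$. Then $N\cap\sigma=\emptyset$, and $h^0(N)$ does not depend on the blow-up. Choose $D$ with $h^0(N)$ minimal.

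We claim that no reduced connected $M\le N$ meets two components $G_1,G_2$ of $\Delta$. Suppose it does. These components divide $\Delta$ into an arc containing $\sigma$ and a second arc, which may be a single node. Take the section of $M|_\Delta$ which equals the equation of $M$ on the first arc and zero on the second. It extends over $G_1$ and $G_2$, where $M$ has positive degree. It lifts to $Z$, because $H^1(K_Z+M)$ is dual to $H^1(-M)=0$. We obtain $M'\sim M$ which misses $\sigma$ and passes through a node.

Now $D-M+M'$ is another admissible divisor. On a further toric blow-up, its part $N'$ outside the cycle satisfies $N'+B'\sim N$, with $B'>0$ supported on the cycle. As $N$ contains no component of the cycle, $h^0(N')<h^0(N)$. This proves the claim.

Since $D$ is connected, each connected component of $N$ meets exactly one component of $B$. By $(*)$ and the Hodge index theorem it is negative definite, hence a tail. Contracting these tails gives $Z^\dagger$.
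\end{proof}

\section{Polar charts in Du Val del Pezzo surfaces}\label{4}
Let $S$ and $H$ be as in Theorem \ref{main}.

\subsection{Notation on some contractions}\label{4-1}
We choose a singular point $o$ and an exceptional curve $E\subset\wS$ over it.
\begin{itemize}
\item[(DE)] If $S$ has a point of type $D$ or $E$, it is $o$, and $E$ is the branching curve.
\item[(A)] Otherwise Theorem \ref{CPW} gives a point $o$ of type $A_n$, with $n\ge2$ if $d=2$ and $n\ge4$ if $d=1$. Number its chain $E_1,\dots,E_n$ in either direction. Put $E=E_n$ if $d\ge2$, and $E=E_{n-1}$ if $d=1$.
\end{itemize}
The other curves over $o$ form chains, called {\it arms}, and we count their curves from the end far from $E$. By Lemma \ref{lines}, a line through $o$ meets the exceptional set over $o$ exactly once, except for $C_0$ in case (A). In case (DE) the list of fundamental cycles shows that it meets the first or second curve of an arm; here we use that $o$ is not a $D_4$ point when $d=1$.

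Let $X_0\to S$ extract only $E$. Since $-K_{X_0}$ is nef and big, the cone and contraction theorems give rational numbers $0=t_0<\dots<t_{l+1}=T$ and birational morphisms
\[
X_0\to X_1\to\dots\to X_l .
\]
Here $H-tE$ is ample on $X_i$ for $t_i\le t<t_{i+1}$ and $t>0$. The morphism $X_{i-1}\to X_i$ contracts the curves orthogonal to $H-t_iE$. These meet $E$ and differ from it. On $X_l$, either $H-TE\sim_\bQ0$, so that $E$ is ample and $l\ge1$, or $H-TE$ defines a $\bP^1$-fibration. For $t>t_i$, the divisor $H-tE$ on $X_0$ exceeds its pull-back from $X_i$ by an effective divisor supported on all the contracted curves. Therefore:
\begin{equation}\label{polar}
\begin{minipage}{0.85\textwidth}
If $t_i<t\le t_{i+1}$ and $D\sim_\bQ H-tE$ is effective on $X_i$, then $X_i\setminus(E\cup\Supp D)$ is an $H$-polar open subset of $S$.
\end{minipage}
\end{equation}
Let $Z_i$ be the minimal resolution of $X_i$, so that $Z_0=\wS$.

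\begin{lem}\label{mmp}
\begin{enumerate}
\item $Z_i$ is a weak del Pezzo surface on which $E$ is smooth. It is obtained from $Z_{i-1}$ by contracting tails. Every $(-1)$-curve $\ne E$ on $Z_i$ is a line disjoint from the tails contracted so far.
\item The $(-1)$-curve $\Gamma$ of a contracted tail with $k$ components either meets $E$, or forms the tail together with an arm. In the first case $E^2$ rises by $k$. In the second it rises by $1$ if $\Gamma$ meets the first curve of the arm, and by $k-1$ otherwise.
\item If at most two arms remain on $Z_i$, then $E$, these arms and one more curve $C$ form an anticanonical cycle, and $C^2>0$ on $X_i$. These cycles are images of one another. The curve $C$ is nef on $Z_i$ in case (DE), and also if $d\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (A), take $C$ on $Z_0$ from Lemma \ref{close} if $d\ge2$, and $C=C_0$ if $d=1$. On $X_0$ its square is $d-2+\frac{n-1}n$ or $\frac{n-2}{n-1}-\frac12$ respectively. This is positive, so $C$ is never contracted.

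All $(-2)$-curves other than $E$ are contracted on $X_0$. So (1) and (2) follow by induction: a newly contracted curve is a line, it meets the exceptional set over $o$ once, and it lies in a negative definite configuration. Pushing the cycle forward gives (3) in case (A).

In case (DE), the number $K_{Z_i}^2-E^2-4$ starts at $d-2\ge-1$ and increases with each contracted tail. For $i\ge1$ it equals $(K_{Z_i}+B)^2$, where $B$ is the chain formed by $E$ and the remaining arms. So Lemma \ref{close} applies on $Z_1$. We have $C^2>0$ on $X_1$, because either an arm remains or three tails have been contracted.
\end{proof}
The two points of $E\cap C$ on $X_i$ will be called the {\it nodes}.

\subsection{Case of a contracted curve}
\begin{prop}\label{contracted}
Let $\Gamma$ be contracted by $X_{i-1}\to X_i$. In case (DE) assume $i\ge2$. In case (A) with $n\ge2$, assume that $\Gamma$ misses $E_n$ if it is the only curve contracted by $X_0\to X_1$. Then $\Gamma\setminus\{o\}$ is a feather of a standard $H$-polar open set.

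Moreover $\Gamma\cap S_\reg\subseteq\Cyl(S,H)$ if $\Gamma$ meets the first or second curve of an arm, or if $\Gamma$ meets $E$ and $Z_{i-1}$ has at most one arm.
\end{prop}
\begin{proof}
Let $L$ be the pull-back of a Cartier multiple of the ample divisor $H-t_iE$ on $X_i$.

{\it Suppose that $E^2\ge0$ on $X_i$.} Name the nodes $q,q'$ so that the order of $q$ is at least that of $q'$. If $\Gamma$ meets an arm, take for $q'$ the image of that arm, which is a smooth point. If $\Gamma$ meets $E$, take $q'$ smooth on $X_{i-1}$ when possible. In all cases $\Gamma$ does not map to $q$.

Let $B$ be the chain over $q$, blowing up $q$ if it is smooth. Lemmas \ref{star} and \ref{descent} give $D\in|L|$ and $Z^\dagger$. By \eqref{polar}, the complement $V$ of $E$ and of the pull-back of $D$ in $X_{i-1}$ is $H$-polar. It contains $\Gamma\setminus\{o\}$. Repeat on $Z^\dagger$ those blow-ups of $Z_{i-1}\to Z_i$ whose centers are outside $\Supp D$. This completes the minimal resolution of $V$ to a Looijenga pair as in \S\ref{3-2}. Its chain consists of the arm over $q'$ (if any), then $E$, then $B^\dagger$.

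The chain $B^\dagger$ supports a divisor of positive square. So $R$ begins with that arm and $E$, and $\Gamma$ is a feather by Lemma \ref{model}. In the cases listed in the statement, either $\Gamma$ meets $R_1$, or it meets $R_2$ and $R_1^2=R_2^2=-2$. In the latter case $f_2\ge1$, and both $2-f_1$ and $(2-f_2)(2-f_1)-1$ are positive by \eqref{rays}. So $f_1=0$. Thus $\Gamma$ lies on the top ray, which is $(1,0)$ or $(2,-1)$, and Lemma \ref{points} (1) applies.

{\it Suppose that $E^2<0$ on $X_i$.} Then $E^2=-1$ on $Z_i$ and at most one arm remains. By Lemma \ref{mmp} (2) and our assumptions, we are in case (A), $i=1$, and $Z_0\to Z_1$ contracts only $\Gamma+E_1+\dots+E_{j-1}$, where $E=E_j$. So it is the blow-up of a curvilinear scheme of length $j$, transversal to $E$ at a point $p$. We have $K_{Z_1}^2=d+j\ge4$. Put $B'=E$ if $d\ge2$, and $B'=E+E_n$ if $d=1$. Then $C\sim-K_{Z_1}-B'$ has square $K_{Z_1}^2-3>0$.

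We construct another anticanonical cycle containing $B'$. Contract $B'$ to a point of a surface $Z'$. No negative curve of $Z'$ passes through this point, as it would give a $(-2)$-curve adjacent to $B'$.

If $Z'\ne\bP^2$, the fiber through the point of some $\bP^1$-fibration therefore gives a $(-1)$-curve $F$ on $Z_1$. It meets $B'$ once, on $E_n$ if $d=1$. It misses $p$ by Lemma \ref{mmp} (1). The curves orthogonal to $C$ and connected to $F$ form a tail $\bar F$. A $(-1)$-curve $\Gamma'$ outside $B'+\bar F$ which meets $B'$ is orthogonal to $C$, so it misses $\bar F$. Any other has $\Gamma'\cdot\bar F\le1$, by the Hodge index theorem and $K_{Z_1}^2\ge4$. Also $(C-\bar F)^2\ge0$. So Lemma \ref{close} gives a cycle $B'+\bar F+C'$ with $C'^2\ge0$. If $Z'=\bP^2$, take for $\bar F$ a general line through the point, and for $C'$ a general conic through the blown-up scheme.

Condition $(*)$ holds for $\sigma=E+C'$. Since it is numerical, we may check this after lowering self-intersections. Lower $\bar F^2$ to $-1$ if $Z'=\bP^2$, and contract $\bar F$. If $d=1$, lower $E_n^2$ to $-1$ and contract $E_n$ too. Now $E^2\ge0$ and $C'^2>0$, so Lemma \ref{star} applies.

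Take $D$ from Lemma \ref{descent}. By Lemma \ref{model}, the prime divisors of $X_1\setminus\Supp D$ are those of $\Spec\bk[x,y]$, with $E=\{x=0\}\ni p$, and feathers of negative slope. The corresponding $H$-polar set $V\subset X_0$ of \eqref{polar} has the same prime divisors, with $E$ replaced by $\Gamma$. The curvilinear scheme has ideal $(y-g(x),x^j)$ for some $g\in\bk[x]$. In the coordinates $x$ and $1+(y-g(x))/x^{j-1}$, the curve $\Gamma$ is a feather on $(1,0)$, and the other feathers still have negative slope. So $V$ is standard and Lemma \ref{points} (1) applies.
\end{proof}

\subsection{Case of the last model}
\begin{lem}\label{last}
\begin{enumerate}
\item If $H-TE$ defines a fibration, then $E$ is a section. Every fiber $F$ meeting $E$ at a smooth point of $X_l$ is smooth, and $F\setminus E\subseteq\Cyl(S,H)$.
\item If at most two arms remain on $Z_l$, then $X_l\setminus E$ is covered by standard $H$-polar open sets.
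\end{enumerate}
\end{lem}
\begin{proof}
In (1), if at most two arms remain, then $(E+C)\cdot F=2$ and both terms are positive. Otherwise $l=0$, the coefficient of $E$ in $\Theta$ is at least $2$, and $\Theta\cdot F\le2$ by Lemma \ref{lines}. So $E\cdot F=1$. Every component of a fiber meets $E$, since $H-tE$ is ample for $t$ slightly below $T$. Hence a fiber as in (1) is irreducible and reduced. It is smooth, because the unique $(-1)$-curve of a singular fiber on $Z_l$ would have multiplicity $\ge2$. Remove $E$, the other fibers, and one further general fiber. By \eqref{polar} this leaves an $H$-polar cylinder.

In (2), if $E$ is ample, take $V=X_l\setminus E$ with the cycle of Lemma \ref{mmp} (3). Otherwise take $V=X_l\setminus(E\cup F)$, where $F$ is the fiber through either node. To get a Looijenga pair for it, blow up that node if it is smooth, and contract the components of $F$ outside the cycle. These sets are $H$-polar by \eqref{polar}, and their units are constant. So they are standard by Lemma \ref{model}.
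\end{proof}

\begin{prop}\label{lastpoints}
Let $p$ be a smooth point of $X_l\setminus E$. In case (DE) assume $l\ge1$. In case (A) assume that $d\ge2$, and that no line through $p$ meets a curve $E_j$ with $(n+1)/2<j<n$. Then $p\in\Cyl(S,H)$.
\end{prop}
\begin{proof}
Suppose first that $E$ is ample and no arm remains. Then $(X_l,E)$ has $\Delta$-genus zero, so it is a surface of minimal degree with its hyperplane section \cite[Chapter I]{Fuj90}. As $X_l$ is Du Val and $(K_{X_l}+E)^2=C^2>0$, the possibilities are $\bP^2$ with a line or a conic, a quadric with a hyperplane section, and $\bF_1$ with a conic through the blown-up point. In the first case $X_l\setminus E=\bA^2$. In the others take a general $q\in E$. The tangent line at $q$ (on $\bP^2$ and $\bF_1$) and the rulings through $q$ (on the quadrics and $\bF_1$) support a member of $|E|$. Its complement in $X_l\setminus E$ is a principal cylinder containing $p$.

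In the remaining cases we use a set $V\ni p$ from the proof of Lemma \ref{last} (2). If $E$ is ample, number the chain $B$ starting with a longest arm. Then $B-B_1$ is not negative definite: either $E^2\ge0$ on $Z_l$, or $B-B_1$ contains a chain $(-2,-1,-2)$. In the fibration case we may assume, by Lemma \ref{last} (1), that the fiber through $p$ contains an arm, and we start with that arm. If $R$ is created by blowing up $C\cap\Sigma$, the only ray is $(1,0)$ and we are done. Otherwise $R$ consists of the first curves of the chosen arm, possibly followed by new curves over a node of $B$.

We may assume that $p$ lies on a feather $\Gamma$. Every feather misses the nef curve $C$ on $Z_l$. By the Hodge index theorem it is a line, or else $C^2=0$ and it belongs to $|C|$. In the latter case it meets both ends of $B$, so $B$ has two components and the feather passes through their common point. Only such a feather can meet a new curve.

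In case (A), every line through $o$ is orthogonal to $C$ on $\wS$. If a line $\Gamma$ meets $E_j$ with $3\le j\le n-2$, then $E_{j-1}+2E_j+E_{j+1}+2\Gamma$ has square zero and is orthogonal to $C$. So it is a whole member of the pencil $|C|$. This forces $n=5$ and $j=3$, and no other line meets $E_2+E_3+E_4$. Hence there are four cases, which we treat by \eqref{rays} and Lemma \ref{points}.
\begin{itemize}
\item {\it $\Gamma$ is a line meeting $B_1$.} It lies on the top ray $(1,0)$.
\item {\it $\Gamma$ is a line meeting $B_2$.} Then $\tau_2=(2-f_1,-1)$. If $f_1=0$, this is the top ray. If $f_1=1$, then $R_3$ cannot be a curve of the arm, since $\tau_3$ would have first entry $1-f_2\le0$. So the only rays are $(1,-1)$ and $(1,0)$, with $\deg Q=1$.
\item {\it $\Gamma$ is a line meeting $E_3$, and $n=5$.} The only rays are $(3-2f_1,-2)$ and possibly $(1,0)$.
\item {\it $\Gamma\in|C|$.} It is the unique member through the node of $B$, and it is smooth and transversal to both components. So it meets $R_2$, and $R_1^2=-3$. The only rays are $(3-f_1,-1)$, with $\deg P=1$, and possibly $(1,0)$. Use Lemma \ref{points} (1) if $f_1=0$, and (2) otherwise.\qedhere
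\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{5}
Every point of $S\setminus\{o\}$ lies on a contracted curve or in $X_l\setminus E$.

\subsection{Case (DE)}\label{5-1}
On $X_0$ we have $E\cdot\Gamma=-E^2\,\nu(\Gamma)$. So $\Lambda_H$ is the union of the lines orthogonal to $H-t_1E$. These are the curves contracted by $X_0\to X_1$ if $l\ge1$, and the components of the fibers through the three singular points on $E$ if $l=0$. Propositions \ref{contracted} and \ref{lastpoints} and Lemma \ref{last} (1) give $S_\reg\setminus\Lambda_H\subseteq\Cyl(S,H)$.

Conversely, let $U=S\setminus\Supp D$ be an $H$-polar cylinder. By Lemma \ref{two}, the strict transform of $D$, of class $H-\nu(D)E$, is not nef and big. If $l\ge1$, then $\nu(D)>t_1$, so $\Lambda_H\subseteq\Supp D$. If $l=0$, then $\nu(D)=T$, so $U$ is the complement of $E$ and some whole fibers. As $\Cl(U)=0$, each component of a remaining fiber is the divisor of a function on $U$, and this function comes from the base. So the remaining fibers are irreducible and reduced, hence miss the singular points. Again $U\cap\Lambda_H=\emptyset$. This proves (1).

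\subsection{Case (A) and $d\ge2$}
Let $p\in S_\reg$. If at most one line passes through both $p$ and $o$, number the chain so that it meets $E_j$ with $j\le(n+1)/2$. If this line is contracted, it meets $E$ or an end of the arm, so $j\le2$. Thus Proposition \ref{contracted} or \ref{lastpoints} applies.

Suppose that two lines $\Gamma,\Gamma'$ pass through $p$ and $o$. They are orthogonal to $C$ on $\wS$, so $d=2$ and $\Gamma+\Gamma'\in|C|$. There is no third such line, and we may assume that $\Gamma$ meets $E_1$ and $\Gamma'$ meets $E_n$. The same propositions apply for one of the two numberings, unless $\Gamma'$ is the only curve contracted first for $E=E_n$, and $\Gamma$ is the only one for $E=E_1$. Assume this.

The curves $E_1,E_n$ are sections of the conic bundle $|C|$. Let $F_0$ be the fiber containing $E_2,\dots,E_{n-1}$, or containing $E_1\cap E_2$ if $n=2$. A singular fiber other than $F_0$ and $\Gamma+\Gamma'$ would contain lines $\Gamma_1,\Gamma_1'$ meeting $E_1,E_n$ respectively. Our assumption gives $H\cdot\Gamma_1>H\cdot\Gamma$ and $H\cdot\Gamma_1'>H\cdot\Gamma'$, which is impossible. Since $\wS$ has Picard number $8$, it follows that $F_0$ has six components. As $o$ is of type $A$, we get $n=6$, and $F_0$ is a chain $L+E_2+\dots+E_5+L'$ with lines $L,L'$.

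The set $S\setminus(L\cup L')$ is obtained from $\bA^1\times\bP^1$ by blowing up a point on one of two disjoint sections and removing both sections. So it is $\bA^2$, and it contains $p$. Write $H\sim_\bQ cL+c'L'$. The inverse Cartan matrix of $A_6$ gives $7H\cdot\Gamma'=2c+5c'$ and $7H\cdot L'=4c+3c'$. For $E=E_6$ we have $E\cdot\Gamma'=1$ and $E\cdot L'=5/6$ on $X_0$. Since only $\Gamma'$ is contracted first, $5(2c+5c')<6(4c+3c')$, that is, $c'<2c$. Symmetrically $c<2c'$. Hence $c,c'>0$ and this plane is $H$-polar. This proves (2).

\subsection{Case (A) and $d=1$}
Let $\Gamma$ be a curve. If it is a line other than $C_0$, number the chain so that it misses $E_n$. By Proposition \ref{contracted} and Lemma \ref{last} (2), $\Gamma$ meets a standard $H$-polar set. By Lemma \ref{reverse} it meets $\Cyl(S,H)$. So the complement of this open set is finite.

Now let $S$ be the surface in Theorem \ref{main} (3), $A$ its graded coordinate ring, $H=-K_S$ and $p_0=(1:0:0:0)$. Its singular point is $o=(0:1:0:0)$, and $C=\{x=0\}$ is irreducible with a node at $o$. Suppose that $U=S\setminus\Supp D$ is a cylinder containing $p_0$, with $D\sim_\bQ H$. We reach a contradiction in four steps. Step 3 is an instance of the fixed points on Gizatullin surfaces found by Kovalenko \cite{Kov15}, and the intervals in Step 2 follow the pattern of the Fibonacci staircase \cite{MS12}.

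{\it Step 1: a sequence of curves.} Put $x=1$. The surface $S\setminus C$ has the involutions
\[
(y,z,t)\mapsto(y,ty-z,t),\qquad(y,z,t)\mapsto(z,y,zt-y^2).
\]
Both fix $p_0$ and normalize the $\mu_5$-action $(\zeta y,\zeta^{-1}z,\zeta^3t)$. Composing them gives a ring automorphism $\varphi$ with $\varphi(ty-z)=y$ and $\varphi(y)=z$. Put $y_k=\varphi^k(y)$ and $g_k=y_ky_{k+1}-1$. Then $g_{k-1}g_k=y_k^5+1$. Each curve $\{y_k=0\}$ is irreducible and contains $p_0$. Each $\{g_k=0\}$ has five components, permuted transitively by $\mu_5$. Its complement is $\Spec\bk[y_k,y_{k+1},g_k^{-1}]$. All this is immediate for $k=0$, and follows in general by applying $\varphi$.

Define positive integers by $b_{-1}=b_0=1$, $a_k=b_{k-1}+b_k$ and $5b_k=a_k+a_{k+1}$. By induction
\begin{equation}\label{markov}
a_ka_{k+1}-5b_k^2=5b_{k-1}b_k-a_k^2=1 .
\end{equation}
For $k\ge0$ let $Y_k,G_k\in A$ be the homogenizations of $y_k,g_k$ not divisible by $x$. By induction they have degrees $a_k$ and $5b_k$, and
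\begin{equation}\label{exchange}
Y_kY_{k+1}=G_k+x^{5b_k},\qquad G_kG_{k+1}=Y_{k+1}^5+x^{5a_{k+1}}.
\end{equation}

{\it Step 2: Newton polygons at $o$.} Put $t=1$ and $z'=y-z$. The equation becomes $zz'-(z+z')^3=x^5$. Formally this is $\alpha\beta=x^5$, where $z=\alpha+\beta^2+\cdots$ and $z'=\beta+\alpha^2+\cdots$. Give $\alpha,\beta,x$ the exponents $(1,0),(0,1),(\frac15,\frac15)$. Say that a function has {\it type} $(i,j)$ if its Newton polygon is the segment from $(i,0)$ to $(0,j)$.

We claim that $Y_k$ has type $(b_{k-1},b_k)$ and $G_k$ has type $(a_k,a_{k+1})$. This is clear for $Y_0=y$, $Y_1=z$ and $G_0=z^2+y^3$. Inductively, \eqref{markov} shows that on each right-hand side of \eqref{exchange} the power of $x$ lies below the segment of the other term. So the sum has a polygon with two edges, and these are the two claimed segments.

Let $\nu$ be the primitive monomial valuation with weights $(\lambda,\lambda')$ on $(\alpha,\beta)$. It is given by an extraction $X\to S$ of a curve $E$ with $E^2=-5/(\lambda\lambda')$, and the two points of $E\cap C$ have orders $\lambda$ and $\lambda'$. The first involution above extends to $S$, so we may assume $\lambda\ge\lambda'$. For $F$ of type $(i,j)$ and degree $i+j$ we have $\nu(F)=\min(i\lambda,j\lambda')$. Hence the strict transform $F_X$ of $\{F=0\}$ satisfies $F_X^2\le0$ exactly when
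\[
\frac{(i+j)^2}{5i^2}\le\frac\lambda{\lambda'}\le\frac{5j^2}{(i+j)^2},
\]
with equality only at the endpoints. For $F=Y_0,G_0,Y_1,G_1,\dots$ these intervals are consecutive, starting with $[\frac45,\frac54]$. Each contains $j/i$ in its interior by \eqref{markov}, and $j/i$ tends to $(3+\sqrt5)/2$. Beyond this limit, $F=x$ has $F_X^2=1-(\lambda+\lambda')^2/(5\lambda\lambda')<0$. So for every $\nu$ there is $F\in\{x,Y_k,G_k\}$ with $F_X^2\le0$, and we may take $F=G_k$ in the case of equality.

{\it Step 3: $\Supp D$ contains none of the sets $\{F=0\}$.} This is clear for $Y_k$, which vanishes at $p_0$. It holds for $x$, because $S\setminus C$ is the complement of an anticanonical cycle and so has logarithmic Kodaira dimension $0$.

Suppose that $U\subseteq V:=\{G_k\ne0\}$. Then $U$ is principal in $V$. We have $A[G_k^{-1}]=\bk[x,Y_k,Y_{k+1},G_k^{-1}]$. Indeed, this holds after inverting $x$, and $Y_k,Y_{k+1}$ are algebraically independent modulo $x$ because their types are not proportional. So $V$ is the quotient of
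\[
\widetilde V=\{YY'=1+x^m\},\qquad m=5b_k,
\]
by the free action of $\mu_m$ with weights $(1,a_k,-a_k)$ on $(x,Y,Y')$. The point $p_0$ is the image of $\{Y=Y'=0\}$. By \eqref{markov}, $a_k^2\equiv-1\pmod5$, so $a_k\not\equiv\pm1\pmod m$. The cylinder $U$ gives a $\mu_m$-invariant locally nilpotent derivation $\partial$ on $\widetilde V$, with its degree function $\deg_\partial$.

Suppose that $\partial Y\ne0\neq\partial Y'$. Give $x,Y,Y'$ their $\partial$-degrees as weights. The associated graded ring is $\bk[\xi\eta,\xi^m,\eta^m]$. The leading part of $\partial$ lifts to a homogeneous locally nilpotent derivation of $\bk[\xi,\eta]$, whose kernel is generated by a coordinate \cite{Ren68}. The leading form of a non-constant $h\in\ker\partial$ is a power of this homogeneous coordinate. Since $\deg_\partial h=0$, that form is a relation among the $\deg_\partial$-leading terms of $x,Y,Y'$. In particular it is not a monomial. Up to symmetry the coordinate is therefore $\eta-c\xi^{jm-1}$ with $c\ne0$ and $j\ge1$, and
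\[
\deg_\partial(x-cY^j)<\deg_\partial x .
\]
As $\deg_\partial$ is $\mu_m$-invariant, $x$ and $Y^j$ have the same $\mu_m$-weight. Hence $j\ge2$. So the automorphism $x\mapsto x-cY^j$, $Y\mapsto Y$ of $\widetilde V$ is equivariant and fixes $\{Y=0\}$ pointwise.

By induction on $\deg_\partial x$, an automorphism of $V$ fixing $p_0$ reduces us to $\partial Y=0$ or $\partial Y'=0$, say the former. The projection of $U$ is then given by $Y^m$. Its fiber through $p_0$ has multiplicity $m$, so $p_0\notin U$. This contradiction completes Step 3.

{\it Step 4: the contradiction.} The pair $(S,D)$ is not log canonical, because the section at infinity of $U$ has coefficient $2$ in its crepant pull-back (cf.\ \cite{CPW16}). Suppose that this happens at a smooth point. There $D$ has multiplicity $>1$, so it contains a member of $|-K_S|$ through that point. This member is not $C$, so it lies in $S_\reg$. It is cuspidal, as the boundary of $U$ is a tree of rational curves. But the only cuspidal member is $\{t=0\}$, which contains $p_0$. So $(S,D)$ is not log canonical at $o$.

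Write the pull-back of $D$ to $\wS$ as $\Omega+\sum c_iE_i$. Then $\Omega\cdot\sum E_i=c_1+c_4\le D\cdot C=1$. If $\Omega$ missed $E_2\cup E_3$, all $c_i$ would be at most $1$, and the pair would be log canonical at $o$ by inversion of adjunction. So some branch of $\Omega$ meets $E_2\cup E_3$. After toric blow-ups it meets a curve $E$ of the cycle away from the nodes. This curve has weights $\lambda,\lambda'\ge2$. Let $X$ and $F$ be as in Step 2. Then $D_X$ meets $E$ away from the two singular points on $E$. By Lemma \ref{two}, $D_X$ is not nef and big.

Put $\theta=\nu(D)$, $\tau=\nu(F)/\deg F$ and $e=-E^2$, so that $e\tau^2\ge1$. The components of $F_X$ are conjugate under $\mu_5$, and one of them is not in $D_X$ by Step 3. So $D_X\sim_\bQ H-\theta E$ is non-negative on all of them. Thus $e\theta\tau\le1$ and $\theta\le\tau$, and $D_X\sim_\bQ F_X/\deg F+(\tau-\theta)E$ is nef. As it is not big, $e\theta^2=1$. Hence $\theta=\tau$, $F_X^2=0$ and $F=G_k$.

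Now $\lambda/\lambda'$ is an endpoint of the interval of $G_k$, so the five components $\Gamma_i$ of $F_X$ pass through the same point of $E\cap C$. They are orthogonal to $D_X$ and one is not in $D_X$, so all are disjoint from $D_X$. Then $\Gamma_1-\Gamma_2$ is orthogonal to $E$ and to the components of $D_X$. These generate $\Cl(X)$, because $\Cl(U)=0$. So $\Gamma_1\sim_\bQ\Gamma_2$. This is impossible, since every unit of $\bk[y_k,y_{k+1},g_k^{-1}]$ is a constant times a power of $g_k$. Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{cone}}\label{6}
Let $H$ be Cartier and $A=\bigoplus A_m=\sO(\hat S_H)$. Polar cylinders account only for homogeneous $\bG_a$-actions. To control the others we use Makar-Limanov's method of filtrations \cite{ML96}. Recall that the kernel of a non-zero locally nilpotent derivation of a domain is factorially and algebraically closed, and has transcendence degree one less than the domain.

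\begin{prop}\label{invariant}
In case (DE), every $\bG_a$-action on $\hat S_H$ preserves the cone over each component of $\Lambda_H$.
\end{prop}
\begin{proof}
Let $\partial\ne0$ be the derivation of the action. For $h=\sum h_m\in A$ put $\deg h=\max_m(t_1m-\nu(h_m))$. The associated graded ring is the bigraded domain $\bar A$ with
\[
\bar A_{m,k}=H^0(X_0,mH-kE)/H^0(X_0,mH-(k+1)E).
\]
It lies in $Q[e]$, where $e$ is a generator of $\sO_S(H)$ at $o$ and $Q=\mathrm{gr}_\nu\,\sO_{S,o}$. Here $Q$ is the coordinate ring of $\bA^2/G$ for a non-cyclic binary polyhedral group $G$. The derivation $\partial$ has finitely many homogeneous components, and each lowers $\nu$ by a bounded amount. So $\partial$ has a leading part $\delta\ne0$ on $\bar A$, which is locally nilpotent and kills the leading forms of $\ker\partial$. Let $\delta'$ be the component of $\delta$ of highest degree in $m$. It is bihomogeneous and locally nilpotent.

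We claim that $\deg h\le0$ on $\ker\partial$. Otherwise $\delta'$ kills some $0\ne\bar h\in\bar A_{m,k}$ with $k<t_1m$. Since $\ker\delta'$ has transcendence degree $2$, it has a bihomogeneous element with $k>0$. Multiplying this by a high power of $\bar h$, we may assume $0<k<t_1m$. Then $mH-kE$ is ample on $X_0$, and Serre vanishing gives $\bar A[\bar h^{-1}]=Q[e^{\pm1},\bar h^{-1}]$. The derivation $\delta'$ extends to this ring and kills the units $e$ and $\bar h$. Specializing $e$ and clearing denominators, we get a non-zero locally nilpotent derivation of $Q$. But a normal affine surface with a non-trivial $\bG_a$-action has only cyclic quotient singularities \cite{Miy81}. This proves the claim.

It suffices to find a non-zero $h\in\ker\partial$ vanishing on the cone over $\Lambda_H$. If $l=0$, then $\{\deg\le0\}$ is a ring of sections pulled back from the base of the fibration. It has transcendence degree $2$, so it equals $\ker\partial$, and it contains such an $h$.

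Let $l\ge1$. If $\deg h<0$, then every $h_m$ vanishes on $\Lambda_H$. So suppose that all non-zero elements of $\ker\partial$ have degree $0$. Then $\ker\partial$ embeds in $\bar A^0=\bigoplus_m\bar A_{m,t_1m}$, which has transcendence degree $\le2$. So $\delta$ kills $\bar A^0$. Since $0<t_1<T$, there are bihomogeneous elements of both signs of degree. Hence every non-zero bihomogeneous element divides a non-zero element of $\bar A^0$. Thus $\delta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Suppose that a multiple of $H$ is equivalent to a divisor supported on $\Lambda_H$. This includes the case (DE) with $l=0$. By Proposition \ref{invariant}, the corresponding rational function on $\hat S_H$ has an invariant divisor. As $A^*=\bk^*$, the function is itself invariant, so there is no open orbit.

In all other cases we argue as in \cite[Theorem 2.4]{Per21}; put $\Lambda_H=\emptyset$ in case (A). Let $\pi$ be the projection of the punctured cone to $S$. Over an $H$-polar cylinder $U=\{h\ne0\}$ the cone is $U\times\bG_m$. So the translation of $U$, multiplied by a power of $h$, gives a homogeneous $\bG_a$-action on $\hat S_H$. Let $\mathcal G_0$ be generated by these actions, and $\mathcal G$ by $\mathcal G_0$ and $\bG_m$. Their orbits are locally closed \cite[Proposition 1.3]{AFKKZ13}.

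By Proposition \ref{contracted} and Lemma \ref{last} (2), applied with a suitable numbering in case (A), every curve not in $\Lambda_H$ meets a standard $H$-polar set. By Lemma \ref{reverse} it dominates the base of some $H$-polar cylinder. Hence the $\mathcal G$-orbit of a point over $\Cyl(S,H)$ projects neither to a point nor into a curve. So $\pi^{-1}(\Cyl(S,H))$ lies in an open $\mathcal G$-orbit $O$.

The group $\bG_m$ permutes the $\mathcal G_0$-orbits in $O$ transitively. If such an orbit $O_0$ is not all of $O$, its stabilizer is a finite group $\mu_k$, and $O\simeq\bG_m\times^{\mu_k}O_0$. Then $O$ carries a homogeneous unit of degree $k$. So $kH$ is equivalent to a divisor supported on $\Lambda_H$, which we have excluded. Hence $\pi^{-1}(\Cyl(S,H))$ lies in a single $\SAut(\hat S_H)$-orbit. The smooth locus of $\hat S_H$ is $\pi^{-1}(S_\reg)$, so Theorem \ref{main} and Proposition \ref{invariant} give all the assertions.
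\end{proof}

\end{document}
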